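# Contact Kähler Manifolds: Symmetries and Curves of Least Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peternell and Schrack proved that an almost homogeneous compact Kähler contact manifold with $b_2\ge 2$ is a projectivised tangent bundle. We give a short proof which treats projective and non-projective manifolds together. It uses neither the cone and contraction theorems nor Demailly's integrability theorem. The same lemmas also yield their theorem on degenerations of $\mathbb P(T_{\mathbb P_n})$.

## 1. Introduction

Let $X$ be a connected complex manifold of dimension $2n+1$. A contact structure on $X$ is an exact sequence of vector bundles
$$0\to F\to T_X\xrightarrow{\ \theta\ }L\to 0,$$
with $L$ of rank one, such that $\theta\wedge(d\theta)^n$ has no zeroes. In particular $-K_X=(n+1)L$. The basic example is the bundle $\mathbb P(T_Y)$ of tangent hyperplanes of a manifold $Y$, with the form $\theta_Y$ induced by the tautological quotient $\mathcal O(1)$ of $T_Y$.

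Let $X$ be compact Kähler. The case $b_2(X)=1$ plays no role here; see [Fu26] for recent work on it. Projective contact manifolds with $b_2\geq2$ are of the form $\mathbb P(T_Y)$ by [KPSW00] and [De02]. The main theorem of Peternell and Schrack [PS12, Theorem 1.1] replaces projectivity by symmetry.

**Theorem 1.1.** *If a compact Kähler contact manifold $X$ is almost homogeneous and $b_2(X)\ge2$, then $X\simeq\mathbb P(T_Y)$ for some compact Kähler manifold $Y$.*

Almost homogeneous means that $\operatorname{Aut}^0(X)$ has an open orbit. The group need not preserve the contact structure.

Two routes to this theorem are known. The proof in [PS12] separates cases by the Barth–Oeljeklaus theorem on the Albanese map. It then either quotes [KPSW00] and [De02], or repeats [KPSW00] for a relative Mori contraction. Behind it stand the cone and contraction theorems, Wahl's theorem and Fujita's criterion for projective bundles.

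Recently Liu [Liu26] settled the non-projective case without assuming any symmetry. He uses the theorems of Demailly and Ou, the Kähler cone theorem, and results of Araujo–Druel–Kovács, Claudon–Höring, Kebekus and Fujita. The projective case is left to [KPSW00] and [De02].

We use none of these results. The symmetry serves only to produce one rational curve, after which we prove the following directly.

**Theorem 1.2.** *Let $X$ be a compact Kähler contact manifold with $b_2(X)\geq 2$, containing a rational curve $C$ with $K_X\cdot C<0$. Then $(X,L,\theta)\simeq(\mathbb P(T_Y),\mathcal O(1),\theta_Y)$ for a compact Kähler manifold $Y$.*

The statement also follows from [KPSW00] and [Liu26]; our contribution is the proof. Its outline comes from [KPSW00]: bound the locus of minimal curves through a point, identify a general fibre, and control the limits of fibres in the cycle space. Three changes make it simpler.

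1. A curve of least area replaces the extremal ray.
2. Campana's quotient replaces the contraction. One topological lemma shows that the quotient is non-trivial, that $L$ is ample on its fibres, and that their limits are irreducible.
3. The contact form itself defines an étale map to $\mathbb P(T_Y)$, so no criterion for projective bundles is needed.

The external inputs are standard facts on rational curves and cycle spaces, Campana's quotient theorem, Kodaira's embedding theorem and the Fujiki–Lieberman theorem on $\operatorname{Aut}^0(X)$. The case of Wahl's theorem that we need is proved in a few lines.

Sections 2–4 contain the proof of Theorem 1.1. In Section 5, which is not needed for it, we apply Section 2 to the deformation theorem of [PS12].

## 2. Rational curves of least area

In this section $(X,\omega)$ is any connected compact Kähler manifold, and $L$ is a line bundle of positive degree on some rational curve. We use three standard facts.

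**(A)** Rational curves of bounded area lie in finitely many homology classes. A sequence of maps $\mathbb P_1\to X$ of class $\gamma\ne0$ has a subsequence converging after reparametrisation, unless $\gamma$ is a sum of two or more classes of rational curves (Gromov compactness, [McS12, Ch. 5]).

**(B)** Near a map $f\colon\mathbb P_1\to X$, the space of maps is cut out in an open subset of $H^0(f^*T_X)$ by $h^1(f^*T_X)$ equations (cf. [Ko96, II.1]).

**(C)** The irreducible components of the cycle space of $X$ are compact and in class $\mathcal C$, that is, they are images of compact Kähler manifolds. This class is stable under products, closed subspaces and finite covers. The general fibres of a dominant meromorphic map $X\dashrightarrow Q$ define a meromorphic map from $Q$ to the cycle space [Ba75], [Li78], [Fk82].

Among the rational curves of positive $L$-degree, choose one of least area. Let $\gamma\in H_2(X,\mathbb R)$ be its class, put $d=L\cdot\gamma$, and scale $\omega$ so that $\omega\cdot\gamma=1$. A *line* is a map $\mathbb P_1\to X$ of class $\gamma$, or the image of such a map.

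The class $\gamma$ is not a sum of two or more classes of rational curves, since one summand would have positive $L$-degree and smaller area. Hence lines are birational onto their images, and $\operatorname{Aut}(\mathbb P_1)$ acts freely and properly on the reduced space of these maps. The quotient $V$ is compact by (A). It carries a $\mathbb P_1$-bundle $U\to V$ with an evaluation map $e\colon U\to X$.

By (B), every component of $V$ has dimension at least $-K_X\cdot\gamma+\dim X-3$. Since $V$ injects into the cycle space and $U\to V\times X$ is finite, both $V$ and $U$ are in class $\mathcal C$. We write $C_x$ for the union of the lines through $x$. It is a compact analytic set.

The Leray–Hirsch theorem gives the following.

$(*)$ *On a $\mathbb P_1$-bundle with a section, a real cohomology class of degree two which vanishes on the fibres and on the section is zero.*

We first deduce a cohomological version of [Ko96, IV.3.13.3].

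**Lemma 2.1.** *Let $Z\subset X$ be an irreducible compact subvariety, all of whose points can be joined to a fixed point $x$ by chains of lines. If $\alpha\in H^2(X,\mathbb R)$ and $\alpha\cdot\gamma=0$, then $\alpha\cap[Z]=0$ in $H_*(Z,\mathbb R)$. In particular, $\alpha|_Z=0$ if $Z$ is smooth, and $b_2(X)=1$ if $Z=X$.*

*Proof.* Define the spaces of chains starting at $x$, with their end point maps $e_k\colon S_k\to X$, by
$$S_0=\{x\},\qquad S_{k+1}=(S_k\times_XU)\times_VU.$$
Here $e_{k+1}$ is $e$ on the last factor. The $\mathbb P_1$-bundle $S_{k+1}\to S_k\times_XU$ has a diagonal section, on which $e_{k+1}$ factors through $e_k$. By $(*)$ and induction, $e_k^*\alpha=0$ for all $k$.

By Baire's theorem, some irreducible component of some $e_k^{-1}(Z)$ maps onto $Z$. This component is in class $\mathcal C$. So there are a compact Kähler manifold $(W,\eta)$ and a surjection $g\colon W\to Z$ with $g^*\alpha=0$. For $s=\dim W-\dim Z$ we have $g_*(\eta^s\cap[W])=c[Z]$, where $c>0$ is the volume of a general fibre. The projection formula gives $c\,\alpha\cap[Z]=0$. ∎

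Next comes the Ionescu–Wiśniewski inequality; compare [Ko96, IV.2.6] and [Liu26, §2].

**Lemma 2.2.** *Let $X'$ be the union of the lines in an irreducible component $V'$ of $V$. For $x\in X'$,*
$$\dim C_x\ \ge\ -K_X\cdot\gamma-1+\operatorname{codim}X'.$$

*Proof.* We claim that $e^{-1}(x)\times_Ve^{-1}(x')$ is finite for $x'\ne x$. Otherwise it receives a non-constant map from a connected compact Kähler manifold $B$. The induced $\mathbb P_1$-bundle $S\to B$ then has disjoint sections $\sigma,\sigma'$, contracted by $e$ to $x,x'$.

By $(*)$, applied with the section $\sigma$, we have $[e^*\omega]=[\sigma']$. Hence $[e^*\omega]^2=[e^*\omega]\cdot[\sigma']=0$. Since $S$ is Kähler and $e^*\omega$ is semipositive, $e$ has rank at most one on $S$. This is absurd, because its image contains infinitely many lines.

Thus $e^{-1}(x)\times_VU\to C_x$ has finite fibres away from $x$, and
$$\dim C_x=\dim e^{-1}(x)+1\ge(\dim V'+1-\dim X')+1.$$
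Now insert the bound for $\dim V'$. ∎

The last general statement extends a fibration over all of $X$. The finiteness argument in its proof is taken from [KPSW00, Theorem 2.12]; see also [Liu26, §4].

**Proposition 2.3.** *Assume that $d=1$ and $\dim C_x\le r$ for all $x$. Let $X\dashrightarrow Q$ be a meromorphic map which restricts to a proper submersion $X^\circ\to Y^\circ$ between dense Zariski open sets. Suppose that its fibres are projective spaces $\mathbb P_r$ whose lines have class $\gamma$.*

*Then $X^\circ\to Y^\circ$ extends to a holomorphic map $\phi\colon X\to Y$ onto a compact manifold. Every fibre of $\phi$ is irreducible of dimension $r$ and contains a point at which $\phi$ is submersive.*

*Proof.* Let $Y$ be the normalisation of the image of $Q$ in the cycle space. It contains $Y^\circ$ as a dense open subset and parametrises $r$-cycles $Z_y$. The incidence variety $\Gamma\subset Y\times X$ is the graph of $X\dashrightarrow Y$.

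Any two points of $Z_y$ are limits of pairs of points in fibres over $Y^\circ$. As $V$ is compact, they lie on a line. So
$$Z_y\subset C_x\quad\text{for every }x\in Z_y.$$
Lemma 2.1, with $\alpha=[\omega]-c_1(L)$, shows that each component $Z$ of $Z_y$ satisfies $L^r\cdot Z=\int_Z\omega^r>0$. These numbers are integers, and $L^r\cdot Z_y=1$. Hence $Z_y$ is irreducible and has multiplicity one.

Since $\dim C_x\le r$, every $Z_y$ through $x$ is one of the finitely many components of $C_x$. The bimeromorphic map $\Gamma\to X$ is therefore finite. By Zariski's main theorem it is an isomorphism, and this defines $\phi$.

Let $x$ be a smooth point of $Z_y$, and let $D$ be a small polydisc of codimension $r$, transversal to $Z_y$ at $x$. By constancy of local intersection numbers, $D$ meets every nearby cycle in exactly one point. So $\phi|_D$ is a bijection from a neighbourhood of $x$ onto a neighbourhood of $y$. It is biholomorphic because $Y$ is normal. Thus $Y$ is smooth at $y$, and $\phi$ is submersive at $x$. ∎

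## 3. Contact manifolds with a rational curve

Let $X$ be as in Theorem 1.2; note that $n\geq1$. We apply Section 2 to the contact line bundle $L$.

### 3.1. The lines through a point

The following is essentially [KPSW00, Proposition 2.9]. That $C_x$ is Legendrian appears in [Ke01].

**Lemma 3.1.** *We have $d=1$ and $\dim C_x\le n$ for all $x$. The lines in any irreducible component of $V$ cover $X$.*

*Proof.* If $d\ge2$, Lemma 2.2 gives $C_x=X$ for some $x$. Then $b_2(X)=1$ by Lemma 2.1, contrary to assumption. So $d=1$.

Let $f(z,t)$ be a holomorphic family of lines over a disc, with $f(0,t)=x$. Since $H^0(\Omega^1_{\mathbb P_1}(1))=0$, we can write $f^*\theta=s\,dt$ with $s$ a section of $f^*L$. After trivialising $L$ near $x$, we also have
$$f^*d\theta=\partial_zs\;dz\wedge dt.$$
Both pull-backs vanish along $z=0$, because $\partial_tf=0$ there. So for each $t$ the section $s$ of $\mathcal O_{\mathbb P_1}(1)$ has a double zero. Hence $f^*\theta=0$.

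By generic smoothness, $\theta$ vanishes on the smooth part of $C_x$. Its tangent spaces are then isotropic for the symplectic form $d\theta|_F$, so $\dim C_x\le n$. Lemma 2.2 now gives $n\ge n+\operatorname{codim}X'$, that is, $X'=X$. ∎

### 3.2. The quotient and its general fibre

We recall Campana's theorem.

**Theorem 3.2** ([Ca81], [Ca04])**.** *Let a compact Kähler manifold $X$ be covered by a compact irreducible analytic family of irreducible curves. Then there is a meromorphic map $X\dashrightarrow Q$ to a compact variety which restricts to a proper submersion $q\colon X^\circ\to Y^\circ$ with connected fibres between dense Zariski open sets. A very general fibre consists of the points that can be joined to any one of its points by chains of curves of the family.*

Apply this to a component of $V$. A very general fibre contains a line, so the fibres have positive dimension. Since $b_2(X)\ge2$, Lemma 2.1 shows that $\dim Y^\circ>0$.

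The same lemma gives $c_1(L|_Z)=[\omega|_Z]$ on a very general fibre $Z$. As $q$ is differentiably locally trivial, this holds on every fibre. By Kodaira's theorem, **$L$ is ample on every fibre of $q$.**

To identify the fibres we need a case of Wahl's theorem [Wa83]. The use of derivations of the affine cone goes back to [MS78] and [Wa83], and a proof by rational curves is in [Dr04]. We regard sections of $L^m$ as functions of weight $m$ on the complement of the zero section in $L^*$.

**Lemma 3.3.** *Let $L$ be ample on a projective manifold $Z$ of dimension $r>0$, and let $M$ be the complement of the zero section in $L^*$. If $M$ carries a non-zero holomorphic vector field $\xi$ which lowers weights by one, then $(Z,L)\simeq(\mathbb P_r,\mathcal O(1))$.*

*Proof.* Put $R_m=H^0(Z,L^m)$ and $R=\bigoplus R_m$, so that $\operatorname{Spec}R=M\cup\{o\}$ is the affine cone. Since $\xi R_m\subset R_{m-1}$ and $R_{-1}=0$, the derivation $\xi$ is locally nilpotent. It generates automorphisms $\exp(t\xi)$ of the cone.

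Suppose that they all fix $o$. For $s\in R_m$ with $m>0$, the constant $\xi^ms/m!$ is the value of $s$ at $\exp(\xi)o$, so it is zero. Thus $s(\exp(t\xi)v)$ is a polynomial in $t$ of degree less than $m$, for every $v\in M$.

Choose $m$ with $L^m$ very ample. The orbit of $v$ lies in $M$, and its projection extends to a map $\mathbb P_1\to Z$ of $L^m$-degree less than $m$. This map has $L$-degree zero and is constant. The orbit is therefore an algebraic map $\mathbb C\to\mathbb C^*v$, hence also constant. So $\xi=0$, a contradiction.

Consequently some automorphism moves $o$ into $M$, and the cone is smooth. Then $R$ is a polynomial ring on homogeneous generators. They have weight one, because $\mathbb C^*$ acts freely on $M$. ∎

The next step follows [KPSW00, Proposition 2.11], in symplectic language.

**Lemma 3.4.** *Every fibre $Z$ of $q$ satisfies $(Z,L|_Z)\simeq(\mathbb P_n,\mathcal O(1))$. Its lines have class $\gamma$, and $\theta$ vanishes on $T_Z$.*

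*Proof.* On the complement $M_X$ of the zero section in $L^*$, the form $\theta$ becomes an ordinary $1$-form of weight one. Its differential is symplectic.

Let $y_1,\dots,y_k$ be coordinates near $q(Z)$, viewed as functions of weight zero on an open part of $M_X$. The Hamiltonian vector field $\xi$ of $y_1$ has no zeroes and lowers weights by one. Each $\xi y_j$ thus restricts to a section of $L^{-1}|_Z$, which is zero by ampleness. So $\xi$ is tangent to $M_X|_Z$, and Lemma 3.3 gives $(Z,L|_Z)\simeq(\mathbb P_r,\mathcal O(1))$.

From $-K_Z=-K_X|_Z=(n+1)L|_Z$ we get $r=n$. The restriction of $\theta$ lies in $H^0(\Omega^1_{\mathbb P_n}(1))=0$. Finally, some fibre contains a curve of class $\gamma$. It has degree one, so it is a line of that projective space. By local triviality, the lines of all fibres have class $\gamma$. ∎

### 3.3. The map to $\mathbb P(T_Y)$

The last step is a global form of the classical normal form for Legendre fibrations [AG90].

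*Proof of Theorem 1.2.* By Lemmas 3.1 and 3.4, Proposition 2.3 extends $q$ to a map $\phi\colon X\to Y$ onto a compact manifold of dimension $n+1$. The critical locus of $\phi$ lies over a proper analytic subset of $Y$ and contains no fibre. The fibres being irreducible of dimension $n$, this locus has codimension at least two.

Outside it, $\theta$ vanishes on $\ker d\phi$, by Lemma 3.4 and continuity. So there
$$\theta=u\circ d\phi\qquad\text{with}\qquad u\colon\phi^*T_Y\to L.$$
By Hartogs' theorem $u$ extends to $X$, and it is surjective because $\theta$ is. It therefore defines a map over $Y$,
$$\psi\colon X\to\mathbb P(T_Y),\qquad \psi^*\mathcal O(1)=L,\qquad\psi^*\theta_Y=\theta .$$

The top-degree form $\psi^*(\theta_Y\wedge(d\theta_Y)^n)=\theta\wedge(d\theta)^n$ has no zeroes. Hence $\psi$ is a finite étale covering. Over a point of $Y^\circ$ it is a covering $\mathbb P_n\to\mathbb P_n$, so it has degree one and is an isomorphism.

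In particular $\phi$ is a submersion, and the fibre integral $\phi_*(\omega^{n+1})$ is a Kähler form on $Y$. ∎

## 4. The almost homogeneous case

### 4.1. Existence of a rational curve

We use the theorem of Fujiki and Lieberman [Fk78], [Li78]. For $X$ compact Kähler, $\operatorname{Aut}^0(X)$ is an extension of a compact torus by a linear algebraic group $G$. Moreover, the action of $G$ extends meromorphically to a projective compactification of $G$.

**Lemma 4.1.** *An almost homogeneous compact Kähler contact manifold of dimension at least three contains a rational curve $C$ with $K_X\cdot C<0$.*

*Proof.* Suppose that $G$ is finite. Then $\operatorname{Aut}^0(X)$ is compact, its open orbit is all of $X$, and $X$ is a torus. The bundle $L$ is globally generated, being a quotient of $T_X$, and $L^{n+1}$ is trivial. So $L$ is trivial and $\theta$ is a holomorphic $1$-form on a torus. Then $d\theta=0$, which is impossible.

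Hence $G$ contains an algebraic subgroup $\mathbb C$ or $\mathbb C^*$. Choose a point of the open orbit not fixed by this subgroup. Its orbit map extends to a non-constant map $f\colon\mathbb P_1\to X$.

The bundle $f^*T_X$ is generically generated by global sections, so its line bundle summands have non-negative degree. One has degree at least two, since $df\colon\mathcal O(2)\to f^*T_X$ is non-zero. Thus $\deg f^*K_X\le-2$. ∎

Together, Lemma 4.1 and Theorem 1.2 prove **Theorem 1.1**. ∎

### 4.2. Conclusion

Almost homogeneity entered only in Lemma 4.1. By [De02] and [Ou25], every compact Kähler contact manifold is uniruled, and so contains a rational curve with $K_X\cdot C<0$. If one admits these two deeper results, Sections 2 and 3 recover the projective classification for $b_2\geq2$ and Liu's theorem by a single argument.

## 5. Deformations

We finally derive the second theorem of [PS12] without a relative Mori contraction. Here we do use the Kobayashi–Ochiai–Fujita criterion [Ft90, I.1.1], as [PS12] does. It says that an $r$-dimensional projective variety with an ample line bundle $A$ satisfying $A^r=1$ and $h^0(A)\ge r+1$ is $(\mathbb P_r,\mathcal O(1))$.

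**Theorem 5.1.** *Let $\pi\colon\mathcal X\to\Delta$ be a family of compact manifolds over the disc, with $X_0$ projective and $X_t\simeq\mathbb P(T_{\mathbb P_n})$ for $t\ne0$. Then $X_0\simeq\mathbb P(E)$ for a bundle $E$ on $\mathbb P_n$ which is either isomorphic to $T_{\mathbb P_n}$ or unstable.*

*Proof.* We may assume $n\ge2$. For $t\neq0$, the fibre $X_t$ is a divisor of bidegree $(1,1)$ in $\mathbb P_n\times\mathbb P_n$. The two hyperplane classes $a,b$ generate its cohomology ring, and
$$-K=n(a+b),\qquad\sum_{i=0}^n(-a)^ib^{n-i}=0.$$
All fibres have $H^1(\mathcal O)=H^2(\mathcal O)=0$, so $\operatorname{Pic}\mathcal X=\mathbb Za\oplus\mathbb Zb$. An ample bundle on $X_0$ thus extends, and after shrinking $\Delta$ we have $\mathcal X\subset\mathbb P_N\times\Delta$.

Section 2 applies to $\mathcal X$ and $L=a+b$, with the spaces $V$, $U$ and $Y$ proper over $\Delta$ instead of compact. Indeed, $C_x$ and the spaces of chains lie over a single point of $\Delta$ and remain compact.

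If $\dim C_x\ge n$, evaluate the above relation on an $n$-dimensional subvariety of $C_x$. Lemma 2.1 gives $\sum(-a\cdot\gamma)^i(b\cdot\gamma)^{n-i}=0$. Multiplying by $d>0$ shows that $|a\cdot\gamma|=|b\cdot\gamma|$. Hence
$$\dim C_x\ge n\quad\Longrightarrow\quad a\cdot\gamma=b\cdot\gamma,\ \text{ and so }d\ge2.\tag{$**$}$$

If all lines lay in $X_0$, Lemma 2.2 would give $\dim C_x\ge nd$ for some $x$. Then $(**)$ would force $\dim C_x\ge2n>\dim X_0$. So some line lies in a fibre $X_t$ with $t\ne0$. There every curve class is a sum of classes of lines in the fibres of the two projections. By minimality we may assume $a\cdot\gamma=0$ and $b\cdot\gamma=1$. Now $(**)$ gives $\dim C_x\le n-1$ for all $x$.

By Proposition 2.3, the $\mathbb P_{n-1}$-bundle defined by $a$ over $\Delta\setminus\{0\}$ extends to a map $\phi\colon\mathcal X\to\mathcal Y$ over $\Delta$, with $\mathcal Y$ smooth. This map is flat. Its fibres are irreducible, Cohen–Macaulay and generically reduced, hence reduced.

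On each fibre, $b$ is numerically equivalent to $[\omega]$ by Lemma 2.1, so it is ample. It has degree one, and $h^0(b)\ge n$ by semicontinuity. By the criterion all fibres are $\mathbb P_{n-1}$. Thus $\mathcal X=\mathbb P(\mathcal E)$ with $\mathcal E=\phi_*b$, and $a$ descends to $\mathcal Y$.

The map $\mathcal Y\to\Delta$ is a submersion because $\pi$ is. Its fibre $Y_0$ is Kähler with $b_2=1$, $a^n=1$ and $h^0(a)\ge n+1$. So $a$ is ample on $Y_0$, and $Y_0\simeq\mathbb P_n$ by the criterion. After shrinking, $\mathcal Y\simeq\mathbb P_n\times\Delta$ and $\mathcal E_t\simeq T_{\mathbb P_n}(-1)$ for $t\ne0$.

Semicontinuity gives a non-zero map $T_{\mathbb P_n}(-1)\to\mathcal E_0$. If $\mathcal E_0$ is semistable, this map is injective, since the source is stable of the same slope. As the determinants agree, it is then an isomorphism. Take $E=\mathcal E_0(1)$. ∎

## References

[AG90] V. I. Arnold, A. B. Givental, *Symplectic geometry*, in: Dynamical Systems IV, Springer, 1990.

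[Ba75] D. Barlet, *Espace analytique réduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie*, Lecture Notes in Math. 482, 1975.

[Ca81] F. Campana, *Coréduction algébrique d'un espace analytique faiblement kählérien compact*, Invent. Math. 63 (1981).

[Ca04] F. Campana, *Orbifolds, special varieties and classification theory: an appendix*, Ann. Inst. Fourier 54 (2004).

[De02] J.-P. Demailly, *On the Frobenius integrability of certain holomorphic $p$-forms*, in: Complex Geometry, Springer, 2002.

[Dr04] S. Druel, *Caractérisation de l'espace projectif*, Manuscripta Math. 115 (2004).

[Fk78] A. Fujiki, *On automorphism groups of compact Kähler manifolds*, Invent. Math. 44 (1978).

[Fk82] A. Fujiki, *On the Douady space of a compact complex space in the category $\mathcal C$*, Nagoya Math. J. 85 (1982).

[Ft90] T. Fujita, *Classification Theories of Polarized Varieties*, Cambridge University Press, 1990.

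[Fu26] B. Fu, *The classification of Fano contact manifolds revisited*, arXiv:2611.01423.

[Ke01] S. Kebekus, *Lines on contact manifolds*, J. reine angew. Math. 539 (2001).

[KPSW00] S. Kebekus, T. Peternell, A. J. Sommese, J. A. Wiśniewski, *Projective contact manifolds*, Invent. Math. 142 (2000).

[Ko96] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[Li78] D. Lieberman, *Compactness of the Chow scheme: applications to automorphisms and deformations of Kähler manifolds*, Lecture Notes in Math. 670, 1978.

[Liu26] J. Liu, *Compact Kähler contact manifolds*, arXiv:2604.26425.

[McS12] D. McDuff, D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.

[MS78] S. Mori, H. Sumihiro, *On Hartshorne's conjecture*, J. Math. Kyoto Univ. 18 (1978).

[Ou25] W. Ou, *A characterization of uniruled compact Kähler manifolds*, preprint, 2025.

[PS12] T. Peternell, F. Schrack, *Contact Kähler manifolds: symmetries and deformations*, arXiv:1210.1697.

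[Wa83] J. Wahl, *A cohomological characterization of $\mathbb P^n$*, Invent. Math. 72 (1983).
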